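\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hsq}{\cH_{\rm sq}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
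\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\title[Reproducing groups and stabilizers]{Algebraic reproducing groups and stabilizers in phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an arbitrary real algebraic subgroup of $Sp(d,\R)$. We prove that if the restriction to $G$ of the metaplectic representation has an admissible vector, then $G$ is non-unimodular and almost every point of phase space has a compact stabilizer. These two conditions hold if and only if there is a reproducing formula on an invariant subspace whose orthogonal complement consists of solutions of one nontrivial differential equation with polynomial coefficients. No exceptional space is needed when $G$ has an open orbit in phase space or an open coadjoint orbit, so the two conditions characterize the reproducing groups in these classes. In general it is needed: we exhibit two subgroups of $Sp(3,\R)$, conjugate in $GL(6,\R)$, of which exactly one is reproducing. We also disprove the conjecture that reproducing groups are triangular up to compact extensions.
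\end{abstract}

\maketitle

\section{Introduction}
Let $\mu$ be the metaplectic representation of $Sp(d,\R)$. A closed subgroup $G$, with left Haar measure $dg$, is called \emph{reproducing} if there is $\eta\in L^2(\R^d)$, an \emph{admissible vector}, such that
\begin{equation}\label{RF}
f=\int_G\scal{f}{\mu_g\eta}\,\mu_g\eta\,dg
\end{equation}
holds weakly for every $f\in L^2(\R^d)$. Wavelet and shearlet expansions arise in this way, and the basic problem of the subject is to decide which subgroups are reproducing \cite{DN,CDNT1}.

Most of what is known concerns groups of a prescribed shape. De~Mari and De~Vito \cite{DD} treat the triangular groups $\Sigma\rtimes H$, where $\Sigma$ is a space of symmetric matrices and $H\subset GL(d,\R)$. Their answer is complete when the orbits of $H$ on the dual of $\Sigma$ are locally closed and the stabilizers are compact. It leads to the classification of the triangular reproducing groups for $d=2$ in \cite{ABDD,ADDM}. A class of groups containing all translations is studied in \cite{FR}. F\"uhr's abstract criterion \cite{Fu} applies to every group of type~I, but it presupposes the decomposition of $\mu|_G$ into irreducibles. For algebraic subgroups this decomposition includes those of all dual pairs and of many non-symmetric homogeneous spaces.

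We consider all real algebraic subgroups $G$, with no assumption on their structure, and compare \eqref{RF} with a condition of linear algebra:
\begin{equation}\label{C}\tag{C}
\text{the stabilizer $G_v$ is compact for almost every $v\in\R^{2d}$.}
\end{equation}
Call $G$ \emph{almost reproducing} if $\mu|_G$ has an admissible vector on a closed invariant subspace $\cH_0$ that contains $D\cS(\R^d)$, for some nonzero differential operator $D$ with polynomial coefficients. The inclusion means that every $u\perp\cH_0$ solves $D^*u=0$. In particular, wave packets of high energy lie asymptotically in $\cH_0$ in almost every direction (Remark~\ref{small}).

Our main result, Theorem~\ref{MAIN}, is that \emph{$G$ is almost reproducing if and only if it is non-unimodular and satisfies \eqref{C}}. Thus both conditions are necessary for \eqref{RF}. By Theorem~\ref{EXACT} they are also sufficient if $G$ has an open orbit in phase space, or if its generic coadjoint stabilizers contain no split torus. Both classes contain many non-amenable groups. Example~\ref{pair} shows that the word ``almost'' cannot be dropped in general, and indeed that no condition on the linear action of $G$ alone characterizes reproducing groups. We do not determine, for every algebraic group satisfying \eqref{C}, whether the exceptional space vanishes.

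Two applications concern earlier questions. The bound $\dim G\le d^2+1$, proved in \cite{CDNT2} under a stronger hypothesis on Wigner distributions, holds for all algebraic reproducing groups. It is conjectured in \cite{ABDD} that a connected reproducing group is, up to extensions by compact factors, conjugate to a group of block triangular matrices. Example~\ref{cubic} disproves this for $d\geq3$, and Corollary~\ref{cor} gives the part that survives for algebraic groups.

The closest results in representation theory concern $L^2$ of homogeneous spaces of reductive groups. Benoist and Kobayashi \cite{BK1,BK3} relate temperedness to inequalities between weights and to generic stabilizers. Maeda and Oshima \cite{MO} derive square integrability from a strict inequality of the same kind. Reproducing groups, by contrast, turn out never to be reductive.

The proofs are organized as follows.
\begin{itemize}
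\item Theorem~\ref{moments} constructs $D$ under \eqref{C}. We compactify $G$ in a Lagrangian Grassmannian and make the coefficients vanish where their integral would diverge. The operator $D$ plays the r\^ole that vanishing moments play for dilation groups in \cite{FT}. Its existence follows from a Nullstellensatz in the Weyl algebra, proved in the Appendix by counting dimensions in the manner of Bernstein \cite{Be}.
\item Proposition~\ref{unimodular} excludes unimodular groups. For triangular groups this was done in \cite{DD} by a scaling argument.
\item Proposition~\ref{orbit} shows that the moment map governs the unipotent part of the spectrum of $\mu|_G$ exactly. It follows the Mackey analysis of Duflo \cite{Du} and is an analogue of the orbital formula for nilpotent groups in \cite{CGG}.
\item Proposition~\ref{obstruction} is an obstruction attached to a one-parameter subgroup, modelled on the exponent criterion of Harish-Chandra and Casselman (see \cite{CM}).
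\item Theorem~\ref{necessity} combines the last two results to prove that \eqref{C} is necessary.
\end{itemize}
The examples are worked out in Section~\ref{examples}.

\section{Notation and assumptions}

\subsection{The groups and the phase space}
By an \emph{algebraic group} we mean a subgroup of finite index in the group of real points of a linear algebraic group. We put $V=\R^{2d}$, with the form $\omega((x,p),(x',p'))=\scal{p}{x'}-\scal{x}{p'}$.

\smallskip
\noindent{\sc Assumption.} Throughout, $G$ is an algebraic subgroup of $Sp(d,\R)$.
\smallskip

Gothic letters denote Lie algebras, subscripts denote stabilizers, $\perp$ denotes annihilators and $I^\omega$ is the symplectic orthogonal of $I$. An algebraic group is \emph{reductive} if its unipotent radical is trivial or, equivalently, if the trace form is nondegenerate on its Lie algebra. We then identify the Lie algebra with its dual. We call $X\in\fg$ \emph{split} if it is nonzero and diagonalizable on $V$ with integer eigenvalues. Split elements form countably many conjugacy classes, and a reductive group is compact if and only if its Lie algebra contains none. Orbits of algebraic actions are locally closed. For semialgebraic sets we refer to \cite{BCR}.

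The moment map $\Psi:V\to\fg^*$ is $\Psi(v)(Y)=\frac12\omega(Yv,v)$. It is equivariant, and
\begin{equation}\label{dPsi}
\operatorname{im}d\Psi_v=\fg_v^\perp,\qquad \ker d\Psi_v=(\fg v)^\omega .
\end{equation}

We write $\cS=\cS(\R^d)$. Let $\cW$ be the Weyl algebra of differential operators on $\R^d$ with polynomial coefficients, and $\cW_j$ the subspace of operators of total degree at most $j$. The principal symbol $\sigma(D)$ is a homogeneous polynomial on $V$. We use the \emph{Ore property}: $r+1$ elements of a free right $\cW$-module of rank $r$ are dependent. In particular, finitely many nonzero elements of $\cW$ have a nonzero common right multiple.

Let $\hat v\in\cW_1$ have Weyl symbol $\omega(v,\cdot)$. Then $\mu_g\hat v\mu_g^{-1}=\widehat{gv}$, the Weyl symbol of $d\mu(Y)$ is $2\pi i\Psi(\cdot)(Y)$, and the Wigner distributions satisfy
\begin{equation}\label{moyal}
|\scal{f}{\mu_gh}|^2=\int_VW_f(gz)\,W_h(z)\,dz ;
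\end{equation}
see \cite{Fo}.

\subsection{The square integrable part}
Strictly speaking, $\mu$ is a representation of a double cover $\tilde G$, which is of type~I (see \cite{Du}). All representations below are odd, that is, equal to $-1$ at the nontrivial element over the identity. The symbol $\Ind_S^G$ means induction from $\tilde S$ to $\tilde G$, and $\lambda$ is the left regular representation on odd functions. If $N\subset G$ is unipotent and $\psi\in\fn^*$ vanishes on $[\fn,\fn]$, we also write $\psi$ for the odd character of $\tilde N$ with differential $2\pi i\psi$.

Let $\Hsq\subset L^2(\R^d)$ be the largest closed invariant subspace on which $\mu|_G$ is contained in a multiple of $\lambda$. Call $\eta$ \emph{bounded} if $\int_G|\scal f{\mu_g\eta}|^2dg<\infty$ for all $f\in L^2(\R^d)$. We use three facts from \cite[Chapters 2 and 4]{Fu}.
\begin{itemize}
\item[(F1)] If this integral is finite for a dense set of vectors $f$, then $\eta\in\Hsq$. The bounded vectors are dense in $\Hsq$.
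\item[(F2)] An invariant subspace with an admissible vector lies in $\Hsq$. If $G$ is non-unimodular, then $\Hsq$ has an admissible vector.
\item[(F3)] If $G$ is unimodular and an invariant subspace has an admissible vector, then its multiplicity function is integrable for the Plancherel measure.
\end{itemize}
The first assertion in (F1) comes from the polar decomposition of the closed intertwining operator $f\mapsto\scal f{\mu_{(\cdot)}\eta}$. The second holds because continuous functions of compact support are bounded vectors for $\lambda$.

\subsection{Examples}
Let $A\subset Sp(1,\R)$ be the connected group of lower triangular matrices. It is the ``$ax+b$'' group, and it is reproducing.

\begin{example}\label{triang}
A triangular group $G=\Sigma\rtimes H$ acts on $V$ by $(x,p)\mapsto(hx,\sigma hx+{}^th^{-1}p)$. As in \cite{DD}, define $\Phi:\R^d\to\Sigma^*$ by $\Phi(x)(\sigma)=-\frac12\scal{\sigma x}{x}$.
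\end{example}

\begin{example}\label{affine}
Let $G\subset GL(n+1,\R)$, $n\ge1$, be the stabilizer of a nonzero linear form, that is, the affine group of $\R^n$. It acts on $k$-tuples of vectors, and so it embeds in $Sp(d,\R)$ with $d=k(n+1)$.
\end{example}

\begin{example}\label{pair}
Give $\R^2\otimes\R^2$ the product of the symplectic form on the first factor and the quadratic form $x_1^2\pm x_2^2$ on the second. Letting $SL(2,\R)$ act on the first factor we obtain two subgroups $G_\pm=A\times SL(2,\R)$ of $Sp(3,\R)$.
\end{example}

\begin{example}\label{cubic}
The action of $SL(2,\R)$ on binary cubic forms is symplectic. For $d\ge3$ it gives a subgroup $G=A^{d-2}\times SL(2,\R)$ of $Sp(d,\R)$.
\end{example}

\section{Main results}

\subsection{Vanishing moments}
Let $\cL$ be the compact manifold of Lagrangian subspaces of $(V\oplus V,\omega\oplus-\omega)$. It contains the graphs $\Lambda_g=\{(gv,v):v\in V\}$. The Jacobian of the second projection $\Lambda_g\to V$ is
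\[
\Xi(g)=\det(1+{}^tgg)^{-1/2}.
\]
For $\Lambda\in\cL$ the space $I_\Lambda=\{v:(0,v)\in\Lambda\}$ is isotropic, and the second projection maps $\Lambda$ onto $I_\Lambda^\omega$. For a homogeneous polynomial $q$ on $V$ put
\[
\theta_q(\Lambda)=\max\{|q(v)|:(v',v)\in\Lambda,\ |v'|^2+|v|^2\le1\}.
\]
This function is continuous and semialgebraic, and it vanishes exactly when $q=0$ on $I_\Lambda^\omega$.

\begin{lemma}\label{classical}
If \eqref{C} holds, there is a nonzero homogeneous polynomial $q$ such that $\int_G\theta_q(\Lambda_g)^2\,\Xi(g)\,dg<\infty$.
\end{lemma}

\begin{proof}
Lebesgue measure on $V$ disintegrates into invariant measures on the orbits, which are finite on bounded sets \cite[Theorem~4]{DD}. If $G_v$ is compact, an invariant measure on $Gv$ is a multiple of the image of $dg$. Hence, for almost every $v$,
\begin{equation}\label{orbital}
\{g\in G:|gv|\le r\}\quad\text{has finite Haar measure for all }r.
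\end{equation}

By \cite{Hi}, the Zariski closure of $G$ is open and dense in a smooth projective real variety $M$ such that the boundary is a divisor with simple normal crossings and $g\mapsto\Lambda_g$ extends to a morphism $y\mapsto\Lambda_y$ on $M$. Let $\overline G$ be the compact closure of $G$ in $M(\R)$. Near a point of $\overline G$ choose coordinates $t$ in which the boundary is $t_1\cdots t_k=0$; there $G$ is a union of orthants. The invariant volume form and the determinant of $\Lambda_y\to V$ have zeros and poles only on the boundary. Therefore
\[
\Xi(g)\,dg\asymp|t_1|^{a_1-1}\cdots|t_k|^{a_k-1}\,dt,
\]
where the integer $a_i$ depends only on the boundary component $\{t_i=0\}$.

Let $Z$ be a component that meets $\overline G$ and has exponent $a\le0$. We claim that the spaces $I_{\Lambda_y}^\omega$, $y\in Z$, lie in a proper algebraic cone. Consider the vector bundle $T=\{(y,v',v):(v',v)\in\Lambda_y\}$ over $M$. If the claim fails, the map $T|_Z\to V_\C$, $(y,v',v)\mapsto v$, is dominant. The open face of an orthant is Zariski dense in $Z$. So this map is a submersion at some real point whose base point lies in $\overline G$ and on no other component. If $Z=\{t_1=0\}$ there, then $(t_1,v)$ is part of a coordinate system on $T(\R)$. On $T|_G\simeq G\times V$ the measure $dg\,dv$ is the product of $\Xi(g)dg$ and the Euclidean measure of the fibres, so its density in these coordinates is comparable to $|t_1|^{a-1}$. Since $v'=gv$ is bounded in the chart, Fubini's theorem shows that \eqref{orbital} fails on a set of positive measure. This proves the claim.

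Let $q_0\ne0$ be a homogeneous polynomial vanishing on these finitely many cones. In each chart $q_0(v)$, as a function on $T$, is divisible by the product of the $t_i$ with $a_i\le0$. Hence a high power of $q_0$ has the required property.
\end{proof}

\begin{theorem}\label{moments}
Assume \eqref{C}, and let $q$ be as in Lemma~\ref{classical}. There are a nonzero $D\in\cW$ and a continuous seminorm $\|\cdot\|_*$ on $\cS$ such that
\begin{equation}\label{decay}
|\scal f{\mu_gDh}|^2\le\|f\|_*^2\,\|h\|_*^2\;\theta_q(\Lambda_g)^4\,\Xi(g),\qquad f,h\in\cS,\ g\in G.
\end{equation}
In particular $D\cS\subset\Hsq$.
\end{theorem}

\begin{proof}
For $\Lambda\in\cL$ consider the continuous operators $K:\cS\to\cS'$ such that $\widehat{v'}K=K\hat v$ for all $(v',v)\in\Lambda$. After a fixed symplectic change of coordinates in $V\oplus V$, the Lagrangians near a given one are graphs of real symmetric matrices $Q$. The equations then say that a fixed metaplectic transform of the Schwartz kernel of $K$ is a multiple of $e^{\pi i\scal{Qy}y}$, $y\in\R^{2d}$. The integral of this function against a Gaussian is never zero. So, if $\varphi$ is the standard Gaussian of norm one, there is a unique solution $K_\Lambda$ with $\scal{K_\Lambda\varphi}\varphi=1$. It depends smoothly on $\Lambda$, and each of its derivatives of order $k$ is a finite sum of operators $P'K_\Lambda P$ with $P,P'\in\cW_{2k}$. By uniqueness and \eqref{moyal},
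\begin{equation}\label{kernel}
\mu_g=\scal{\mu_g\varphi}\varphi\,K_{\Lambda_g},\qquad|\scal{\mu_g\varphi}\varphi|^2=2^d\,\Xi(g).
\end{equation}

Let $\cL_0$ be the zero set of $\theta_q$. If it is empty, take $D=1$. Otherwise the \L ojasiewicz inequality gives $n$ such that $\operatorname{dist}(\Lambda,\cL_0)^n\le C\theta_q(\Lambda)^2$. By Lemma~\ref{null} in the Appendix there is $D\ne0$ such that $PD\in\widehat{I_\Lambda}\cW$ for all $P\in\cW_{2n}$ and $\Lambda\in\cL_0$. Since $K_\Lambda\hat v=0$ for $v\in I_\Lambda$, we obtain $K_\Lambda PD=0$. Thus the smooth function $\Lambda\mapsto\scal{K_\Lambda Dh}f$ vanishes on $\cL_0$ together with its derivatives of order at most $n$. Its derivatives are bounded by Schwartz seminorms of $f$ and $h$, so Taylor's formula and \eqref{kernel} give \eqref{decay}. The last assertion follows from Lemma~\ref{classical} and (F1), because $\theta_q$ is bounded.
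\end{proof}

\subsection{Unimodular groups}

\begin{proposition}\label{unimodular}
If $G$ is unimodular and satisfies \eqref{C}, it is not almost reproducing.
\end{proposition}

\begin{proof}
Suppose that $\cH_0$ has an admissible vector and contains the range on $\cS$ of a nonzero element of $\cW$. An estimate of the form \eqref{decay} holds for all right multiples of $D$, so by the Ore property we may assume $D\cS\subset\cH_0$. This space has infinite dimension, so $G$ is not finite, and $\dim G>0$.

Write $\cH_0=\int m_\pi\cH_\pi\,d\pi$, with $d\pi$ the Plancherel measure. By (F3), $c=\int m_\pi\,d\pi$ is finite. A vector $f\in\cH_0$ is a field of Hilbert--Schmidt operators $f_\pi$ of rank at most $m_\pi$. The Cauchy--Schwarz inequality and the Plancherel theorem give
\begin{equation}\label{lower}
\|f\|^4=\Bigl(\int\tr(f_\pi f_\pi^*)\,d\pi\Bigr)^2\le c\int\tr\bigl((f_\pi f_\pi^*)^2\bigr)d\pi=c\int_G|\scal f{\mu_gf}|^2dg .
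\end{equation}

Choose $v$ with $q(v)\neq0$, $\sigma(D)(v)\ne0$ and $\fg v\ne0$. Let $\varphi_t$ be the translate of $\varphi$ by $tv$ in phase space, and put $f_t=t^{-\deg D}D\varphi_t\in\cH_0$ for $t\ge1$. Then $f_t$ is the translate of $P_t\varphi$, where the polynomials $P_t$ have bounded degree and tend to the constant $\sigma(D)(v)$. Hence $\|f_t\|$ has a nonzero limit and $|W_{f_t}(z)|\le Ce^{-|z-tv|^2}$. Let $\varepsilon(\Lambda)$ be the distance from $(v,v)$ to $\Lambda$. By \eqref{moyal} and \eqref{decay},
\[
|\scal{f_t}{\mu_gf_t}|^2\le C\,\Xi(g)\min\bigl\{e^{-t^2\varepsilon(\Lambda_g)^2},\ t^C\theta_q(\Lambda_g)^4\bigr\}.
\]
Since $q(v)\neq0$, the functions $\varepsilon$ and $\theta_q$ have no common zero, so at each point of $\cL$ one of them exceeds a fixed $c_0>0$. Where $\theta_q>c_0$ we use the first bound, and where $\varepsilon>c_0$ the geometric mean of the two. In both cases the right hand side is at most $C'\theta_q(\Lambda_g)^2\Xi(g)$, uniformly in $t$. It tends to zero for $g$ outside the null set $G_v$. By Lemma~\ref{classical} and dominated convergence, $\int_G|\scal{f_t}{\mu_gf_t}|^2dg\to0$. This contradicts \eqref{lower}.
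\end{proof}

\begin{remark}\label{small}
We have just seen that $\|t^{-\deg D}D\varphi_t-\sigma(D)(v)\varphi_t\|\to0$. So if $\cH_0\supset D\cS$, the distance from $\varphi_t$ to $\cH_0$ tends to zero for all directions $v$ outside the algebraic cone $\sigma(D)=0$.
\end{remark}

\subsection{Reduction along unipotent subgroups}
Put $B_0=G$, $\fn_0=0$ and $\psi_0=0$. Suppose given an algebraic subgroup $B_k$, a unipotent normal subgroup $N_k$ of it, and a form $\psi_k\in\fn_k^*$ fixed by $B_k$. Let $U_k$ be the unipotent radical of $B_k$, let $\fz$ be the second term of the ascending central series of $\fu_k/\ker\psi_k$, and let $\fn_{k+1}\subset\fu_k$ be the preimage of the centre of $\fz$. This is a $B_k$-invariant subalgebra containing $\fn_k$, and
\begin{equation}\label{abelian}
[\fn_{k+1},\fn_{k+1}]\subset\ker\psi_k .
\end{equation}
Choose an extension $\psi_{k+1}\in\fn_{k+1}^*$ of $\psi_k$, and let $B_{k+1}$ be its stabilizer in $B_k$. The construction is stationary after at most $\dim G$ steps. We call $\delta=(\psi_1,\psi_2,\dots)$ a \emph{chain}, and write $B,U,N,\psi$ for the final terms.

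The chains form a semialgebraic $G$-space $\cD$. Each $\ell\in\fg^*$ determines a chain $\delta(\ell)$ by $\psi_k=\ell|_{\fn_k}$, and the fibre of $\ell\mapsto\delta(\ell)$ over a chain is the affine space of all extensions of $\psi$ to $\fg$. Let $m$ be the measure class on $\cD$ induced by Lebesgue measure on $\fg^*$. By Fubini's theorem it is obtained by choosing the successive extensions $\psi_k$ according to Lebesgue measure.

\begin{lemma}\label{structure}
Let $\ell\in\fg^*$, and let $B,U,N,\psi$ belong to $\delta(\ell)$.
\begin{enumerate}[\rm(i)]
\item Either $\fu=\fn$, or $\fu/\ker\psi$ is a Heisenberg algebra with centre $\fn/\ker\psi$.
\item There are a Levi factor $R$ of $B$ and an $R$-invariant decomposition $\fg=\fr\oplus\fu\oplus\fc$ for which $\ell=\ell_u+\nu$, with $\nu\in\fr^*$ and with $\ell_u\in\fu^*$ fixed by $R$. The set of extensions of $\psi$ to $\fg$ is $U(\ell_u+\fr^*)$.
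\item If $\ell'=\ell_u+\nu'$ with $\nu'\in\fr^*$, then $\fg_{\ell'}=\fr_{\nu'}\oplus\fn_{\ell'}$, and $\fn/\fn_{\ell'}\simeq(\fg/\fb)^*$ as modules over $\fr_{\nu'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Work modulo $\ker\psi$. The centre of $\fz$ is $\fn$, hence so is the centre of $\fu$. If $\fn=0$, then $\fu=0$. Otherwise $\dim\fn=1$ and the bracket is nondegenerate on $\fz/\fn$, so $\fu$ is the sum of $\fz$ and its centralizer. The image of this centralizer in $\fu/\fn$ is an ideal that meets the centre $\fz/\fn$ trivially, so it is zero. Thus $\fu=\fz$.

(ii) Let $\ell'$ be any extension of $\psi$. By induction on $k$,
\begin{equation}\label{b}
\fb_k=\{Y\in\fg:\ell'([Y,\fn_k])=0\}.
\end{equation}
Hence $\fn\ell'=\fb^\perp$. Since $N$ fixes $\ell'|_\fb$, all its orbits in the affine space $\ell'+\fb^\perp$ are open, and so it is transitive there. By (i), $U$ is transitive on the extensions of $\psi$ to $\fu$. Choose a Levi factor $R$, an invariant complement $\fc$ of $\fb$, and an invariant extension $\ell_u$ of $\psi$ to $\fu$. Every extension of $\psi$ to $\fg$ then lies in $U(\ell_u+\fr^*)$, and we conjugate our choices by a suitable element of $U$.

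(iii) By \eqref{b} and (i), $\fg_{\ell'}\subset\fr+\fn$. As $\fn$ fixes $\ell'|_\fb$, the $\fr$-component of an element of $\fg_{\ell'}$ fixes $\nu'$. Conversely $\fr_{\nu'}$ fixes $\ell'$. The isomorphism is $Y\mapsto Y\ell'$.
\end{proof}

By Mackey's normal subgroup theorem \cite{Ma2}, applied at each step, every irreducible representation of $\tilde G$ is induced from a representation of some $\tilde B$ in which $N$ acts by $\psi$. The chain is unique up to conjugacy, and every irreducible representation of $\tilde B$ of this kind induces irreducibly. This defines a Borel map from the unitary dual to $\cD/G$. The image under it of the spectral measure class of a representation will be called its \emph{unipotent spectrum}.

\begin{proposition}\label{orbit}
There are decompositions
\[
\lambda\simeq\int_\cD\Ind_{N}^G\psi\;dm,\qquad \mu|_G\simeq\int\Ind_{B_t}^G\pi_t\;dt,
\]
where $B_t,N_t,\psi_t$ belong to a chain $\delta_t$ and $N_t$ acts by $\psi_t$ in $\pi_t\ne0$. The unipotent spectrum of $\mu|_G$, which is the distribution of $\delta_t$ in $\cD/G$, is the class induced by Lebesgue measure under $v\mapsto\delta(\Psi(v))$.
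\end{proposition}

\begin{proof}
For a symplectic vector space $E$ let $J(E)$ be the semidirect product of its Heisenberg group and $Sp(E)$. It acts affinely on $E$, and the Weyl symbols of its extended metaplectic representation $\mu_E$ define a moment map on $E$. A \emph{model} consists of an algebraic subgroup $S\subset G$, an algebraic homomorphism $\gamma:S\to J(E)$, and a representation $\tau$ of $\tilde S$ that agrees with $\mu_E\circ\gamma$ up to scalars and has the same differential. Let $\Psi_E:E\to\fs^*$ be the resulting moment map. To the model we attach the representation $\Ind_S^G\tau$ and an \emph{orbital class}. The latter is the measure class on $\fg^*$ induced under $(g,w,\ell)\mapsto g\ell$ by Lebesgue measure on
\[
G\times\{(w,\ell)\in E\times\fg^*:\ell|_\fs=\Psi_E(w)\}.
\]
We describe two operations. Each writes the representation of a model as a direct integral of representations of models, and its orbital class as the integral of their orbital classes.

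\emph{First operation.} Suppose that the linear parts of $\gamma(S)$ preserve an isotropic subspace $I\neq0$. The subgroup of $J(E)$ whose linear parts preserve $I$ is transitive on $E/I^\omega$. The restriction of $\mu_E$ to it is induced from $\mu_{I^\omega/I}$, up to locally constant scalars; this is the mixed Schr\"odinger model \cite{LV}. By Mackey's subgroup theorem \cite{Ma1},
\[
\tau\simeq\int\Ind_{S_x}^S\tau_x\,dx .
\]
Here $x$ runs over the $S$-orbits in $E/I^\omega$, with the class induced by Lebesgue measure, and $(S_x,\tau_x)$ is a model on $(x+I^\omega)/I$. For $w\in x+I^\omega$, the map $u\mapsto\Psi_E(w+u)-\Psi_E(w)$ on $I$ is linear, because $I$ is invariant and isotropic. It is the transpose of the infinitesimal action $\fs\to E/I^\omega$ at $x$, so its image is $\fs_x^\perp$. Moreover $\Psi_E(w)|_{\fs_x}$ is the moment map of the new model. So the orbital classes decompose as required.

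\emph{Second operation.} Suppose that there is no such $I$, that $N_k\subset S\subset B_k$, and that $N_k$ acts by $\psi_k$. Put $N'=N_{k+1}$. The unipotent normal subgroup $N'\cap S$ of $S$ has trivial linear parts, since otherwise their fixed space $E_1$ would give an invariant isotropic subspace $E_1\cap E_1^\omega\ne0$. Its translations form an invariant subspace, which is isotropic by \eqref{abelian} and hence zero. So $N'\cap S$ acts by a character $\chi$. The Fourier transform on the vector group $N'/(N'\cap S)$ gives
\[
\Ind_S^{SN'}\tau\simeq\int\Ind_{S_yN'}^{SN'}(\tau\otimes y)\,dy,
\]
where $y$ runs over the $S$-orbits of extensions of $\chi$ to $\fn'$, again with the class induced by Lebesgue measure. Each $(S_yN',\tau\otimes y)$ is a model on $E$, and $N_{k+1}\subset S_yN'\subset B_{k+1}$ for the choice $\psi_{k+1}=y$. In the orbital class of $(S,\tau)$ the restriction $y=\ell|_{\fn'}$ is distributed in the same way. The $N'$-orbit of $\ell|_{\fs+\fn'}$ consists of all forms with the same restriction to $\fs_y+\fn'$. So the orbital classes again decompose as required.

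Start from the model $S=G$, $E=V$, whose representation is $\mu|_G$ and whose orbital class is induced by $\Psi$. Apply the first operation whenever possible, and the second otherwise. The first lowers $\dim E$ and the second raises $k$, so the chains are complete after a bounded number of steps. All choices can be made semialgebraically in the parameters, so the fields are measurable. We obtain models with $N_t\subset S_t\subset B_t$, and put $\pi_t=\Ind_{S_t}^{B_t}\tau_t$. The orbital class of such a model is carried by the forms whose chain is conjugate to $\delta_t$. This proves the assertions about $\mu$. For $\lambda$, start from $S=\{1\}$ and $E=0$; then only the second operation occurs, always with $S=N_k$.
\end{proof}

Call a chain \emph{good} if it has the following two properties.
\begin{itemize}
\item[(G1)] If $v\in V_\C$ and $\Psi(v)|_\fn=\psi$, then no nonzero element of $\fn_\C$ annihilates $v$.
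\item[(G2)] As an $\fr$-module, $\fn$ is the sum of $(\fg/\fb)^*$ and a trivial module.
\end{itemize}

\begin{corollary}\label{good}
If $\Hsq\ne0$, then $\delta(\Psi(v))$ is good for all $v$ in a set of positive measure.
\end{corollary}

\begin{proof}
The unipotent spectra of $\mu|_G$ and $\lambda$ are not mutually singular. By Proposition~\ref{orbit} it suffices to show that $m$-almost every chain is good.

By \eqref{dPsi}, (G1) says that $\psi$ is a regular value of $\Psi(\cdot)|_\fn$ on $V_\C$. If $\psi_k$ is a regular value, its level set is smooth. By generic smoothness on that level set, all extensions $\psi_{k+1}$ outside a proper subvariety are regular values. So (G1) holds almost everywhere.

By \cite{DV}, $\fg_\ell$ is abelian for $\ell$ in an invariant dense Zariski open set. For almost every chain this set meets $\ell_u+\fr^*$, and so it contains a form $\ell'=\ell_u+\nu'$ with $\fr_{\nu'}$ a Cartan subalgebra. By Lemma~\ref{structure}(iii), $\fn$ and $(\fg/\fb)^*$ then have the same nonzero weights, with the same multiplicities. This gives (G2).
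\end{proof}

\subsection{An obstruction}
For a split element $X$ let $V^j$ and $\fg^j$ be the eigenspaces of $X$ and $\ad X$. Write $V^+$ for the sum of the $V^j$ with $j>0$, and $V^{\ge0}=V^0\oplus V^+$.

\begin{proposition}\label{obstruction}
Suppose that a split element $X\in\fg$ satisfies:
\begin{itemize}
\item[(X1)] $\tr\ad X\ge0$;
\item[(X2)] $GV^{\ge0}$ has positive measure;
\item[(X3)] for some $w\in V^0$, the only $z\in V^+_\C$ with $\Psi(w+z)=\Psi(w)$ is $z=0$.
\end{itemize}
Then $\Hsq$ contains $D\cS$ for no nonzero $D\in\cW$.
\end{proposition}

\begin{proof}
Let $\rho$ and $\rho_\fg$ be the sums of the positive eigenvalues of $X$ on $V$ and on $\fg$. By (X2) and Sard's theorem, $\fg v+V^{\ge0}=V$ for some $v\in V^{\ge0}$. Hence, for $j\geq1$, the map $Y\mapsto Yv$ induces a surjection $\fg/\fg^{>-j}\to V/V^{>-j}$. Adding the dimensions over $j$ and using (X1) and $\tr X=0$, we get
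\begin{equation}\label{rho}
\rho\le\rho_\fg .
\end{equation}
After a symplectic change of coordinates, $x=(x',x'')$, the space $V^+$ is the $x'$-plane, and $a_t=\exp tX$ acts by $\mu_{a_t}f(x)=e^{-\rho t/2}f(a_{-t}x',x'')$.

Let $\cW''$ be the Weyl algebra in $x''$ and let $\cP=\C[x']\otimes\cW''$. We regard an element of $\cP$ as an operator that sends Schwartz functions $h(x'')$ to tempered distributions on $\R^d$. Thus $\cP$ is a left $\cW$-module and a right $\cW''$-module.\emph{Step 1.} We show that there is a nonzero $D_0\in\cW''$ such that, for every Schwartz function $h$, the distribution $\xi=1\otimes D_0h$ has the following property: $\alpha\mapsto\mu(\alpha)\xi$ maps $C_c^\infty(\tilde G)$ continuously into $L^2(\R^d)$.

Filter $\cP$ by total degree. The associated graded module is the polynomial ring of $V^{\ge0}$, on which $\cW$ acts by restriction of principal symbols. Also $\cP=\bigoplus_{j\ge0}\cP^j$, where $\cP^j$ is the free $\cW''$-module, of finite rank $r_j$, on the monomials $x'^\beta$ of weight $j$. For $Y\in\fg^{-j}$, the operator $d\mu(Y)$ maps $\cP^i$ to $\cP^{i+j}$, and $z\mapsto\Psi(w+z)(Y)$ is a polynomial of weight $j$ on $V^+$.

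By (X3), these polynomials with $j>0$ have no common complex zero other than the origin. By the Nullstellensatz, $\C[x']$ is generated over the algebra they generate by the monomials of degree at most some $n$. So for each $j$ we can choose $r_j$ elements of $\cP^j$ of the form
\[
d\mu(Y_1)\cdots d\mu(Y_k)\,x'^\beta,\qquad|\beta|\le n,
\]
whose symbols, evaluated at $w$, are linearly independent polynomials in $x'$. The symbols are then independent over $\C[V^0]$, so the elements are independent over $\cW''$. Let $\cP'$ be the right submodule spanned by all of them. By the Ore property, any finite subset of $\cP$ is carried into $\cP'$ by right multiplication with a nonzero element of $\cW''$.

Let $L=(1+|x|^2-\Delta)^s$, with $s$ so large that the Sobolev space $\cH^-=L(L^2(\R^d))$ contains $x'^\beta\otimes h'$ whenever $|\beta|\le n$ and $h'$ is a Schwartz function. The group $\tilde G$ acts continuously on $\cH^-$. If $(P_i)$ is a basis of $\cW_{2s}$, then $\mu_g^{-1}L\mu_g=\sum c_i(g)P_i$ with $c_i$ smooth. Choose $D_0\neq0$ so that $(P_i1)D_0\in\cP'$ for all $i$. Integration by parts on $\tilde G$ shows that
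\[
L\mu(\alpha)\xi=\sum_i\mu(\alpha c_i)P_i\xi
\]
is a finite sum of terms $\mu(\alpha')(x'^\beta\otimes h')$, where $|\beta|\le n$ and $\alpha'$ is a derivative of some $\alpha c_i$. So it lies in $\cH^-$ and depends continuously on $\alpha$. This proves the claim.

\emph{Step 2.} We show that $\mu(\alpha_0)\xi\perp\Hsq$ for all $\alpha_0\in C_c^\infty(\tilde G)$. Let $\eta$ be a bounded vector and put
\[
F(g)=\scal{\mu(\alpha_0)\mu_g^{-1}\xi}\eta .
\]
By (F1) it is enough to show that $F(1)=0$. By Step~1, $F$ is continuous. For $\alpha\in C_c^\infty(\tilde G)$ we have $(\alpha*F)(g)=\scal{\mu(\alpha)\xi}{\mu_g\mu(\alpha_0)^*\eta}$. This function is in $L^2(\tilde G)$, because $\mu(\alpha_0)^*\eta$ is again bounded. Since $\cP$ has no negative weights, $\xi$ is fixed by $N^+=\exp\fg^{>0}$. Hence
\[
F(na_{-t}g)=e^{-\rho t/2}F(g),\qquad n\in N^+ .
\]

Suppose $F(1)\ne0$. Let $\Omega$ be a small neighbourhood of the identity, and let $\alpha\ge0$ be supported in $\Omega$, with integral one. For $k,g,g'\in\Omega$ write $k^{-1}g=n\exp Y$, with $n\in N^+$ and $Y\in\fg^{\le0}$ small. Then
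\[
F(k^{-1}ga_{-t}g')=e^{-\rho t/2}F\bigl(\exp(e^{t\ad X}Y)\,g'\bigr),
\]
and $e^{t\ad X}Y$ remains small for $t\ge0$. So, if $\Omega$ is small enough,
\[
|\alpha*F|\ge\tfrac12|F(1)|e^{-\rho t/2}\quad\text{on }\Omega a_{-t}\Omega,\qquad t\geq0 .
\]
This set has the same left Haar measure as $(a_t\Omega a_{-t})\Omega$. The latter contains the product of $a_t(\Omega\cap N^+)a_{-t}$ and a fixed neighbourhood of the identity in $\exp\fg^{\le0}$, so its measure is at least $ce^{\rho_\fg t}$. By \eqref{rho}, the integral of $|\alpha*F|^2$ over $\Omega a_{-t}\Omega$ is bounded below. These sets leave every compact set as $t\to\infty$, which contradicts $\alpha*F\in L^2(\tilde G)$.

\emph{Step 3.} Suppose $D\cS\subset\Hsq$. Letting $\alpha_0$ tend to a point mass in Step~2, we get $D^*\mu_g(1\otimes D_0h)=0$ for all $g$ and $h$. Taking symbols in $\cP$, we find that $(\sigma(D^*)\circ g)\,\sigma(D_0)$ vanishes on $V^{\ge0}$. So $\sigma(D^*)$ vanishes on $GV^{\geq0}$, and $D=0$ by (X2).
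\end{proof}

\subsection{Non-compact stabilizers}
We must produce $X$ when \eqref{C} fails. The difficult case is that of non-reductive stabilizers, whose prototype is $SL(2,\R)$ acting on $\R^2$. For reductive groups this phenomenon is described by Knop \cite{Kn}.

\begin{lemma}\label{triple}
For all $v\in V_\C$ outside a proper subvariety the following holds. If $e\in\fg_\C$ fixes $\Psi(v)$ and is the nilpositive element of an $\mathfrak{sl}_2$-triple in $\fg_\C$, then $ev=0$.
\end{lemma}

\begin{proof}
Every triple is conjugate into a fixed Levi subalgebra, so such elements $e$ form finitely many adjoint orbits $O$. Stratify the variety
\[
\{(v,e)\in V_\C\times O:\Psi(v)([\fg_\C,e])=0\}
\]
into smooth pieces. Since $e\in[\fg_\C,e]$, the function $\Psi(v)(e)$ vanishes on it. Differentiate along a tangent vector $(\dot v,\dot e)$ to a stratum. As $\dot e\in[\fg_\C,e]$, we obtain $\omega(ev,\dot v)=0$. If $v$ is a regular value of the projection of every stratum to $V_\C$, then $\dot v$ is arbitrary, and $ev=0$.
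\end{proof}

\begin{lemma}\label{nonred}
If $\Hsq\ne0$ and almost every $G_v$ is non-reductive, then some split element satisfies {\rm(X1)}, {\rm(X2)} and {\rm(X3)}.
\end{lemma}

\begin{proof}
Write $\Psi(v)=\ell_u+\nu$ as in Lemma~\ref{structure}, and let $\kappa(v)$ be the algebraic multiplicity of the eigenvalue $0$ of $\ad\nu$ on $\fr$. It does not depend on the choices, because the Levi factors fixing $\ell_u$ are conjugate under $N$, which fixes $\Psi(v)|_\fb$. The function $\kappa$ is semialgebraic. By Corollary~\ref{good} there is a set of positive measure of points $v$ such that $\delta(\Psi(v))$ is good, $G_v$ is non-reductive, Lemma~\ref{triple} applies, and $\kappa$ is constant near $v$.

Fix such a point. Let $\nu=\nu_0+e$ be the Jordan decomposition, with $e$ nilpotent. Put $\fl=\fr_{\nu_0}$, $\fl'=[\fl,\fl]$ and $\fm=[\nu_0,\fr]$. Then $\fr=\fl\oplus\fm$, $e\in\fl'$ and $\kappa(v)=\dim\fl$.

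\emph{Step 1: the element $X$.} By Lemma~\ref{structure}(iii) and (G1), $\fg_v$ projects injectively into $\fr_\nu$. If $e=0$, then $\fl'$ fixes $\Psi(v)$, so $\fl'\subset\fg_v$ by Lemma~\ref{triple}. The image of $\fg_v$ then lies between $\fl'$ and $\fl$, and $G_v$ is reductive, contrary to our choice. Hence $e\neq0$. Complete $e$ to an $\mathfrak{sl}_2$-triple in $\fl'$, with neutral element $X$. This element is split and $\tr\ad X=0$. Since $e\in\fr_\nu$ fixes $\Psi(v)$, Lemma~\ref{triple} gives $ev=0$, whence $v\in V^{\ge0}$. There are only countably many conjugacy classes of split elements, so we may choose $v$ in such a way that (X2) holds.

We verify (X3) at $w=\lim_{t\to\infty}a_{-t}v$. Its moment is $\ell_0=\ell_u+\nu_0$. From now on all spaces are complexified. Let $p=w+z$, with $z\in V^+$ and $\Psi(p)=\ell_0$. It suffices to prove that $\fl'p=0$, for then $Xz=0$ and $z=0$.

\emph{Step 2: nilpotency near $p$.} Let $C=\{v':\Psi(v')|_\fu=\ell_u\}$, and put $\nu(v')=\Psi(v')|_\fr$. For $v'\in C$ we have $\fg_{v'}\cap\fu=\fg_{v'}\cap\fn=0$, by Lemma~\ref{structure}(i) and (G1). So $C$ is smooth. The curves $a_{-t}v$ and $a_{-t}p$ lie in $C$ and tend to $w$, so $v$ and $p$ belong to the same irreducible component. The real points near $v$ are Zariski dense in that component, and they have the same chain as $v$. Since $\kappa$ is constant near $v$, the eigenvalue $0$ of $\ad\nu(v')$ has multiplicity at least $\dim\fl$ on the whole component.

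Let $C'=\{v'\in C:\nu(v')\in\fl\}$. For $v'\in C'$ near $p$, the operator $\ad\nu(v')$ is invertible on $\fm$, so it is nilpotent on $\fl$. Thus the $\fl'$-component of $\nu(v')$ is nilpotent. It vanishes at $p$.

\emph{Step 3: the stabilizer of $p$.} By Lemma~\ref{structure}(iii), $\fg_p\subset\fl\oplus\fn_{\ell_0}$. Hence $\fg_p\cap(\fu+\fm)=0$, and $C'$ is smooth at $p$. By \eqref{dPsi}, the differential at $p$ of the $\fl'$-component of $\nu$ on $C'$ has as its image the orthogonal $\fq^\perp$ in $\fl'$ of the subalgebra
\[
\fq=\fl'\cap(\fg_p+\fu+\fm)=\fl'\cap(\fg_p+\fn).
\]
By Step~2, $\fq^\perp$ consists of nilpotent elements. So it is isotropic, and therefore an ideal of $\fq$. By Engel's theorem it lies in the nilradical of a Borel subalgebra of $\fl'$. Taking orthogonals, we see that $\fq$ contains this Borel subalgebra.

By (G2) and Lemma~\ref{structure}(iii), $\fl'$ commutes with $\fn_{\ell_0}$. If $Y\in\fq$ is semisimple, then $Y+Y'\in\fg_p$ for some $Y'\in\fn_{\ell_0}$. This is a Jordan decomposition, so $Y\in\fg_p$. A Borel subalgebra is spanned by its semisimple elements, so it annihilates $p$. Thus $p$ is zero or a highest weight vector of weight zero, and $\fl'p=0$.
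\end{proof}

\begin{theorem}\label{necessity}
If $D\cS\subset\Hsq$ for some nonzero $D\in\cW$, then \eqref{C} holds.
\end{theorem}

\begin{proof}
Nondegeneracy of the trace form on $\fg_v$ is a constructible condition on $v$, so it holds either almost everywhere or almost nowhere. The second case is excluded by Lemma~\ref{nonred} and Proposition~\ref{obstruction}. So almost all stabilizers are reductive.

If \eqref{C} fails, then $\fg_v$ contains a split element for all $v$ in a set of positive measure. By countability, $GV^0$ has positive measure for some split $X$. Changing the sign of $X$ if necessary, we obtain (X1) and (X2). By Sard's theorem, $\fg w+V^0=V$ for some $w\in V^0$, so $\fg^{-j}w=V^{-j}$ for all $j\neq0$. Let $z\in V^+_\C$ be nonzero, and let $z_j$ be its nonzero component of lowest weight $j$. For $Y\in\fg^{-j}$ we have $\Psi(w)(Y)=0$ and $\Psi(w+z)(Y)=\omega(Yw,z_j)$, which is nonzero for some $Y$. So (X3) holds, and Proposition~\ref{obstruction} gives a contradiction.
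\end{proof}

\subsection{Reproducing groups}

\begin{theorem}\label{MAIN}
An algebraic subgroup $G$ of $Sp(d,\R)$ is almost reproducing if and only if it is non-unimodular and $G_v$ is compact for almost every $v\in\R^{2d}$.
\end{theorem}

\begin{proof}
If the two conditions hold, take $\cH_0=\Hsq$ and apply Theorem~\ref{moments} and (F2). Conversely, if $G$ is almost reproducing, then \eqref{C} holds by (F2) and Theorem~\ref{necessity}, and $G$ is non-unimodular by Proposition~\ref{unimodular}.
\end{proof}

\begin{corollary}\label{cor}
If $G$ is reproducing, then it is non-unimodular, it preserves a nonzero isotropic subspace of $\R^{2d}$, and $\dim G\le d^2+1$.
\end{corollary}

\begin{proof}
A non-unimodular group is not reductive. If $V_1$ is the fixed space of its unipotent radical, then $V_1\cap V_1^\omega$ is nonzero, isotropic and invariant. A compact subgroup fixing a nonzero vector is conjugate into $U(d-1)$, so $\dim G\le2d+(d-1)^2$.
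\end{proof}

The dimension bound is optimal by \cite{CDNT2}. We now show that no exceptional space is needed for two large classes of groups.

\begin{theorem}\label{EXACT}
Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $G$ has an open orbit in $\R^{2d}$;
\item $\fg_\ell$ contains no split element for almost every $\ell\in\fg^*$, as happens when $G$ has an open coadjoint orbit.
\end{enumerate}
Then $G$ is reproducing if and only if it is non-unimodular and satisfies \eqref{C}.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem~\ref{MAIN}. Assume them. By (F2) it suffices to prove that $\Hsq=L^2(\R^d)$.

First, the distribution of $\delta(\Psi(v))$ is absolutely continuous with respect to $m$. Indeed, its first $k$ terms form a semialgebraic function of $v$, with level sets $\{v:\Psi(v)|_{\fn_k}=\psi_k\}$. Off a null set this function is smooth and of locally constant rank, so Lebesgue measure disintegrates into measures of the Lebesgue class on the level sets. By \eqref{C}, $\fg_v\cap\fn_{k+1}=0$ for almost every $v$. At such points $v\mapsto\Psi(v)|_{\fn_{k+1}}$ is a submersion from the level set to the space of extensions of $\psi_k$. The claim follows by induction on $k$.

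Secondly, the group $R\simeq B/U$ attached to $\ell=\Psi(v)$ is compact for almost every $v$. In case (a) almost all orbits are open, and $\Psi$ is an immersion on them by \eqref{dPsi}. So $\nu\in\fr_\nu\subset\fg_\ell=\fg_v$, and
\[
\tr\nu^2=\ell(\nu)=\tfrac12\omega(\nu v,v)=0 .
\]
The trace form is definite on the compact algebra $\fg_v$, hence $\nu=0$ and $\fr\subset\fg_v$. In case (b), Lemma~\ref{structure} shows that for $m$-almost every chain and almost every $\nu'\in\fr$ the algebra $\fr_{\nu'}$ has no split element. So no Cartan subalgebra of $\fr$ has one, and $R$ is compact. By the first claim this holds for almost every $v$.

Now let $\pi_t$ be as in Proposition~\ref{orbit}. By Lemma~\ref{structure}(i) and the Stone--von Neumann theorem, $\pi_t|_{U_t}$ is contained in a multiple of $\Ind_{N_t}^{U_t}\psi_t$. Since $B_t/U_t$ is compact, $\pi_t$ is contained in $\pi_t\otimes L^2(B_t/U_t)\simeq\Ind_{U_t}^{B_t}(\pi_t|_{U_t})$. So $\mu|_G$ is contained in a multiple of $\int\Ind_{N_t}^G\psi_t\,dt$. By absolute continuity and Proposition~\ref{orbit}, this is contained in a multiple of $\lambda$.
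\end{proof}

\section{Examples}\label{examples}

\subsection{Example~\ref{triang}}
Assume that $H$ is algebraic. The annihilator of $\Sigma x$ is $\ker d\Phi_x$. So $G_{(x,p)}$ is an extension, by the vector group $\{\sigma\in\Sigma:\sigma x=0\}$, of the stabilizer in $H$ of the pair $(x,p|_{\ker d\Phi_x})$. Thus \eqref{C} says that the critical points of $\Phi$ form a null set and that, for almost every $y$, the group $H_y$ has compact stabilizers almost everywhere on the \emph{cotangent bundle} of the fibre $\Phi^{-1}(y)$. This is the condition that takes the place of the compactness of $H_y$ assumed in \cite[Theorem~9]{DD}. If $\dim\Sigma=d$, the generic fibres are finite, and we recover the conditions of \cite[Theorem~10]{DD}.

\subsection{Example~\ref{affine}}
The affine group is non-unimodular and has an open coadjoint orbit, so Theorem~\ref{EXACT} applies. A point of phase space is a pair of linear maps $x:\R^k\to\R^{n+1}$ and $p:\R^{n+1}\to\R^k$. For $k>n$ a generic point has trivial stabilizer. For $k\le n$ we have generically $\R^{n+1}=\operatorname{im}x\oplus\ker p$, and the stabilizer consists of the elements of $GL(\ker p)$ that fix the given linear form. This is the affine group of $\R^{n-k}$. Hence \emph{$G$ is reproducing if and only if $k\ge n$}. For $k=n$ the stabilizers of all points of $\R^d$ are non-compact, and for $n\ge2$ the group is not amenable.

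\subsection{Example~\ref{pair}}
The groups $G_+$ and $G_-$ have the same linear action, so they are conjugate in $GL(6,\R)$. They are non-unimodular and act freely almost everywhere, so both are almost reproducing. We use two classical decompositions under $SL(2,\R)$, for which see \cite{HT}.

For $G_-$ the two isotropic lines of the quadratic form give invariant Lagrangians, and $SL(2,\R)$ acts on $L^2(\R^2)$ by linear substitutions. The Mellin transform decomposes this representation into the two unitary principal series, with Lebesgue measure on the parameter. The Plancherel densities are positive almost everywhere, so $\Hsq=L^2(\R^3)$. By (F2), \emph{$G_-$ is reproducing}.

For $G_+$ the functions of angular momentum $k\in\mathbb Z$ in $L^2(\R^2)$ carry the irreducible representation of lowest weight $|k|+1$. It is square integrable exactly when $k\ne0$. So $\Hsq^\perp$ consists of the functions that are radial in these two variables, that is, of the solutions of
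\[
(x_1\partial_2-x_2\partial_1)u=0 .
\]
Hence \emph{$G_+$ is not reproducing}.

\subsection{Example~\ref{cubic}}
The matrix $\operatorname{diag}(e^t,e^{-t})$ acts on cubic forms with eigenvalues $e^{\pm t}$ and $e^{\pm3t}$. In Cartan coordinates on $SL(2,\R)$ we therefore have $\Xi\asymp e^{-4t}$ for $t\geq0$, whereas the Haar density is $\sinh2t$. So $\Xi$ is integrable. By \eqref{kernel}, the coefficients of Schwartz functions are square integrable on $SL(2,\R)$. Taking the tensor product with the factors $A$ and using (F1) and (F2), we see that $G$ is reproducing.

As a module over $SL(2,\R)$, the space $V$ is the orthogonal sum of an irreducible module of dimension $4$ and a trivial module of dimension $2d-4$. An invariant isotropic subspace lies in the trivial summand, so its dimension is at most $d-2$. Every closed normal subgroup of $G$ with compact quotient contains $SL(2,\R)$, and hence preserves no Lagrangian subspace. So no such subgroup is conjugate to a group of block triangular matrices, and the conjecture of \cite{ABDD} fails for all $d\geq3$.

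\appendix
\section{A Nullstellensatz in the Weyl algebra}

\begin{lemma}\label{null}
Let $q\ne0$ be a homogeneous polynomial on $V$ and let $n\ge0$. There is a nonzero $D\in\cW$ such that $\cW_nD\subset\hat I\,\cW$ for every isotropic subspace $I\subset V_\C$ with $q|_{I^\omega}=0$.
\end{lemma}

\begin{proof}
These subspaces form a projective variety $Y$, contained in a finite union of Grassmannians. The quotients $\cW_j/\hat I\,\cW_{j-1}$ are the fibres of an algebraic vector bundle $\cF_j$ on $Y$. The fibre of $\cF_j/\cF_{j-1}$ at $I$ is the space of homogeneous polynomials of degree $j$ on $I^\omega$. Both statements are clear when $I$ is a coordinate subspace, and $Sp(d,\C)$ is transitive on the isotropic subspaces of each dimension.

Thus $\bigoplus_jH^0(Y,\cF_j/\cF_{j-1})$ is the ring of regular functions on the variety $\{(I,z)\in Y\times V_\C:z\in I^\omega\}$. This variety is proper over $V_\C$, so the ring is a finitely generated graded module over the polynomials on $V_\C$. It is annihilated by $q$. Consequently
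\[
\dim H^0(Y,\cF_j)\le\sum_{i\le j}\dim H^0(Y,\cF_i/\cF_{i-1})=O(j^{2d-1}).
\]
On the other hand $\dim\cW_j\geq cj^{2d}$. For large $j$ the linear map
\[
\cW_j\to\operatorname{Hom}\bigl(\cW_n,H^0(Y,\cF_{j+n})\bigr),\qquad D\mapsto\bigl(P\mapsto[PD]\bigr),
\]
therefore has a nonzero kernel, and any nonzero element of it has the required property.
\end{proof}

\end{document}
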